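\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}

\begin{document}

\title[Skew-product groups of characteristically simple groups]
{Skew-product groups of nonabelian characteristically simple groups:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every skew-morphism $\s$ of a finite group $G$ gives a group
$X=G\gp{\s}$, its skew-product group. Chen, Du and Li described these
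groups when $G$ is a direct power of a nonabelian simple group. We give a
short proof of their theorem (Theorem~1.1). One evaluation of the transfer
map shows that a non-normal $G$ is maximal and non-normal in some subgroup
of $X$, and this subgroup supplies a simple direct factor of $X$. The
argument needs no minimal counterexample and no Schur multipliers.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite.

Let $\s$ be a permutation of a group $G$ with $\s(1)=1$. It is called a
\emph{skew-morphism} if each $g\in G$ admits an integer $\pi(g)$ with
$\s(gh)=\s(g)\s^{\pi(g)}(h)$ for every $h\in G$. Automorphisms are the
examples with $\pi=1$. The notion has two main uses.

\vskip 3mm
(1) \emph{Group factorizations.} Identify $g\in G$ with the left
multiplication $L_g$. The defining identity then reads
$\s L_g=L_{\s(g)}\s^{\pi(g)}$, so $X=G\gp{\s}$ is a group of permutations
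of $G$, the \emph{skew-product group} of $\s$. In it, $G$ is regular and
$\gp{\s}$ is the stabilizer of $1$. Hence $G\cap\gp{\s}=1$, and $\gp{\s}$
is core-free in $X$. Every factorization with these two properties comes
from a skew-morphism; see \cite{CJT}.

\vskip 3mm
(2) \emph{Cayley maps.} Jajcay and \v{S}ir\'a\v{n} \cite{JS} introduced
skew-morphisms to recognize the regular maps among the Cayley maps on $G$.
The group of orientation-preserving automorphisms of such a map is a
skew-product group of $G$.

\vskip 3mm
Skew-morphisms have been studied family by family, for instance for cyclic
$p$-groups \cite{KN} and for elementary abelian groups \cite{DLYZ}; those
of order coprime to $|G|$ are treated in \cite{DGL}. Bachrat\'y, Conder
and Verret \cite{BCV} dealt with monolithic groups, and in particular with
nonabelian simple groups. Chen, Du and Li \cite{CDL} then settled all
nonabelian characteristically simple groups, and applied the result to
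Cayley maps. Our purpose is to simplify the proof of their main theorem.

We call $(S,T)$ an \emph{exceptional pair} if it is one of
\[
(\PSL(2,11),A_5),\qquad (M_{23},M_{22}),\qquad
(A_{m+1},A_m)\ \text{ with $m\geqslant 6$ even},
\]
where $T$ is a point stabilizer in an action of $S$ of degree $11$, $23$
or $m+1$, respectively. Note that $T$ determines the index $|S:T|$.

\begin{theorem}[Chen, Du and Li]\label{main}
Let $T$ be a nonabelian simple group, let $G=T^\ell$ with
$\ell\geqslant1$, and let $X=G\gp{\s}$ be the skew-product group of a
skew-morphism $\s$ of $G$. Then one of the following occurs.
\begin{itemize}
\item[(1)] $\s\in\Aut(G)$ and $X=G{:}\gp{\s}$.
\item[(2)] $\ell=1$ and $(X,G)$ is an exceptional pair.
\item[(3)] $\ell\geqslant2$, and for a suitable decomposition
$G=T^{\ell-1}\times T$,
\[
X=(T^{\ell-1}{:}\gp{\s^i})\times T\gp{\tau},\qquad
\gp{\s}=\gp{\s^i}\times\gp{g\tau}.
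\]
Here $(T\gp{\tau},T)$ is an exceptional pair, the integer
$i=|\tau|=|T\gp{\tau}:T|>1$ divides $|\s|$, and $g\in T^{\ell-1}$
satisfies $g^{\s^i}=g$ and has order dividing $|\tau|$.
\end{itemize}
\end{theorem}

\begin{cor}[\cite{BCV}]
If a nonabelian simple group $G$ is not normal in one of its skew-product
groups $X$, then $(X,G)$ is an exceptional pair.
\end{cor}

\begin{rem}
In \cite{CDL}, $i$ is called a proper divisor of $|\s|$. This must be read
as $i\ne1$, because $i=|\s|$ does occur: take $X=A_5\times\PSL(2,11)$,
$G=A_5\times A_5$ and $\s=(1,\tau)$ with $|\tau|=11$.
\end{rem}

The proof in \cite{CDL} has three cases, according to the core of $G$ in
$X$. For a trivial core, it eliminates an imprimitive minimal
counterexample in four steps. For a proper nontrivial core, it passes to a
quotient and must then split a central extension. This requires the Schur
multipliers of the exceptional groups and a separate analysis of their
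covers, including a calculation with a presentation of $A_n$.

We treat these two cases at once, without passing to a quotient of $X$.
The transfer map gives a subgroup $H$ in which $G$ is maximal and not
normal. Such an $H$ has the form $T^{\ell-1}\times S$ with $(S,T)$
exceptional, and $S$ turns out to be a direct factor of $X$. Neither
induction nor any information on central extensions is required.

Several ingredients come from earlier work. Like \cite{BCV,CDL}, we rely
on the list of primitive groups with a regular cyclic subgroup, and so on
the classification of finite simple groups. The use of the core of an
overgroup of $G$, and the incompatibility of two equal exceptional factors
with a regular cyclic subgroup, appear in the proof of
\cite[Lemma~3.2]{CDL}. That proof also uses the automorphism groups of the
exceptional groups. The way we show that $\s$ acts on $S$ as an inner
automorphism is that of Muzychuk and Ponomarenko
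\cite[Lemma~2.2 and Theorem~4.2]{MP}. The transfer evaluation is a
textbook computation. What we add is its use in this problem, and the
direct route to the theorem that it opens.

Section~2 collects the facts we quote, and Section~3 proves
Theorem~\ref{main}.

\section{Preliminaries}

For $H\leqslant X$, we write $[X:H]$ for the set of right cosets of $H$
and $H_X$ for the core of $H$ in $X$. A group is \emph{perfect} if it
equals its derived subgroup. The inner automorphism induced by $t$ is
denoted by $\Inn(t)$. Recall that a normal subgroup of a direct product of
nonabelian simple groups is the product of some of the factors.

Suppose that $X=G\gp{\s}$ and $G\leqslant H\leqslant X$, and put
$r=|X:H|$. Then $\s$ permutes $[X:H]$ in a single cycle. So
$1,\s,\dots,\s^{r-1}$ is a right transversal of $H$, and
$H\cap\gp{\s}=\gp{\s^r}$. Moreover $\s^r$ fixes every coset. With
Dedekind's law, this gives
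\begin{equation}\label{over}
H=G\gp{\s^r}\qquad\text{and}\qquad \s^r\in H_X .
\end{equation}

We use the transfer in the following form; see \cite[Chapter~5]{Isa}. Let
$G\unlhd M\leqslant P$ with $M/G$ abelian, and let $R$ be a right
transversal of $M$ in $P$. For $x\in P$ and $a\in R$, write $ax=m_aa'$
with $m_a\in M$ and $a'\in R$. Then $x\mapsto G\prod_{a\in R}m_a$ is a
homomorphism $P\to M/G$.

The next result completes work of Feit.

\begin{prop}[Jones {\cite[Theorem~3]{Jon}}]\label{jones}
A primitive group $K$ of degree $n$ that contains an $n$-cycle satisfies
one of the following:
\begin{itemize}
\item[(a)] $n$ is prime and $K\leqslant\AGL(1,n)$;
\item[(b)] $K=S_n$, or $K=A_n$ with $n$ odd;
\item[(c)] $\PGL(d,q)\leqslant K\leqslant\PGammaL(d,q)$ with
$d\geqslant2$, acting on the $n=(q^d-1)/(q-1)$ points or hyperplanes of
the projective space;
\item[(d)] $(K,n)=(\PSL(2,11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
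\end{itemize}
\end{prop}

In (a) the point stabilizer is cyclic, and in (c) it has an abelian normal
subgroup of order $q^{d-1}$. The stabilizers $S_{n-1}$, $M_{10}$, and
$A_{n-1}$ with $n\leqslant5$, are trivial or not perfect. Hence:

\begin{cor}\label{prim}
If the point stabilizer $K_\omega$ in Proposition~\ref{jones} is
isomorphic to $T^j$, with $T$ nonabelian simple and $j\geqslant1$, then
$j=1$ and $(K,K_\omega)$ is an exceptional pair.
\end{cor}

\begin{prop}\label{inner}
Let $(S,T)$ be an exceptional pair, let $n=|S:T|$, and suppose that
$S=T\gp{t}$. Then $|t|=n$, and every automorphism of $S$ commuting with
$\Inn(t)$ is inner.
\end{prop}

\begin{proof}
The action of $S$ on $[S:T]$ is faithful and $t$ is an $n$-cycle in it, so
$|t|=n$. The automorphism groups are well known: $\Aut(A_n)=S_n$ for
$n\geqslant7$, $\Aut(M_{23})=M_{23}\leqslant S_{23}$, and
$\Aut(\PSL(2,11))=\PGL(2,11)\leqslant S_{12}$. In each case $\Aut(S)$ lies
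in $S_n$ or $S_{n+1}$, with $\Inn(t)$ as an $n$-cycle. Such a cycle
commutes only with its own powers.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The three lemmas below apply to any factorization $X=G\gp{\s}$; they do
not assume that $\gp{\s}$ is core-free or meets $G$ trivially. The first
finds a suitable overgroup of $G$, the second extracts from it a direct
factor of $X$, and the third deals with the complementary factor.

\begin{lem}\label{transfer}
Let $X=G\gp{\s}$, where $G$ is perfect and not normal in $X$. Then $G$ is
a non-normal maximal subgroup of some $H\leqslant X$.
\end{lem}

\begin{proof}
Since $G=G''\leqslant X''$, the quotient $X/X''$ is cyclic. So $P=X'$ is
perfect and contains $G$. By \eqref{over}, $P=G\gp{c}$ for some power $c$
of $\s$.

Put $M=N_P(G)$ and $r=|P:M|$. By \eqref{over}, $M/G$ is cyclic, generated
by $Gc^r$. Evaluate the transfer $P\to M/G$ at $c$, using the transversal
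$1,c,\dots,c^{r-1}$. Right multiplication by $c$ takes each representative
to the next, except that $c^{r-1}\cdot c=c^r\cdot1$. Thus $c\mapsto Gc^r$,
and the transfer is onto. As $P$ is perfect, $M=G$.

Finally $G\ne P$, because $P\unlhd X$. Take $H$ minimal subject to
$G<H\leqslant P$.
\end{proof}

\begin{lem}\label{split}
Let $X=G\gp{\s}$, where $G\cong T^\ell$ with $T$ nonabelian simple, and
suppose that $G$ is not normal in $X$. Then
\[
X=Y\times S\qquad\text{and}\qquad G=N\times T,
\]
where $T^{\ell-1}\cong N\leqslant Y$ and $(S,T)$ is an exceptional pair.
\end{lem}

\begin{proof}
Take $H$ as in Lemma~\ref{transfer}. By \eqref{over}, $H=G\gp{x}$ for a
power $x$ of $\s$ lying in $H_X$. Put $N=G_H$, a proper normal subgroup of
$G$. Then $H/N$ is a primitive group on $[H:G]$, in which $x$ induces a
full cycle and the stabilizer $G/N$ is a nontrivial direct power of $T$.
By Corollary~\ref{prim}, $(H/N,G/N)$ is exceptional, and we may write
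$G=N\times T$. The normal subgroup $S=C_H(N)$ of $H$ contains $T$ and
meets $N$ trivially. Since $H/N$ is simple, it follows that
\[
H=N\times S,
\]
and $(S,T)$ is exceptional.

The core $H_X$ is a product of some of the simple factors of $H$. One of
these is $S$, since $x\in H_X$ and $x\notin N$. Any others have order
$|T|<|S|$. So $S$ is characteristic in $H_X$, and therefore $S\unlhd X$.

Let $t$ be the projection of $x$ to $S$. Then $S=T\gp{t}$, and $x$ acts on
$S$ by conjugation as $\Inn(t)$. As $\s$ commutes with $x$,
Proposition~\ref{inner} shows that $\s$ induces an inner automorphism of
$S$. So does each element of $G\leqslant N\times S$, and hence each
element of $X$. Thus $X=Y\times S$ with $Y=C_X(S)\geqslant N$.
\end{proof}

\begin{lem}\label{coprime}
In Lemma~\ref{split}, the indices $k=|Y:N|$ and $n=|S:T|$ are coprime, and
$N\unlhd Y$.
\end{lem}

\begin{proof}
Write $\s=ys$ with $y\in Y$ and $s\in S$. Projecting $X=G\gp{\s}$ to the
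two factors gives $Y=N\gp{y}$ and $S=T\gp{s}$. So $y$ induces a $k$-cycle
on $[Y:N]$, and $s$ induces an $n$-cycle on $[S:T]$. The orbits of $\s$ on
$[X:G]=[Y:N]\times[S:T]$ therefore have length $\lcm(k,n)$. There is only
one orbit, so $\gcd(k,n)=1$.

If $N$ were not normal in $Y$, then Lemma~\ref{split} would apply to
$Y=N\gp{y}$. It would show that $k$ is divisible by the index $|S_1:T_1|$
of an exceptional pair with $T_1\cong T$. That index is $n>1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G\unlhd X$. For $h\in G$, the permutation $\s L_h\s^{-1}$ is
a left multiplication sending $1$ to $\s(h)$, so it equals $L_{\s(h)}$.
Hence $\s$ is an automorphism and (1) holds.

Otherwise Lemmas~\ref{split} and~\ref{coprime} apply, and we keep their
notation, including $\s=ys$. Since $G\cap\gp{\s}=1$, we have $|\s|=kn$,
and so $\gp{\s}=\gp{\s^n}\times\gp{\s^k}$. By Proposition~\ref{inner},
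$|s|=n$. Thus $\s^n=y^n$ is an element of $Y$ of order $k=|Y:N|$, and
$\gp{\s^n}\cap N=1$. Therefore
\[
X=(N{:}\gp{\s^n})\times S .
\]
If $\ell=1$, then $N=1$ and $\gp{\s^n}\unlhd X$. As $\gp{\s}$ is
core-free, $X=S$ and (2) holds.

If $\ell\geqslant2$, put $i=n$, $g=y^k$ and $\tau=s^k$, so that
$\s^k=g\tau$. Since $\gcd(k,n)=1$, we have $|\tau|=n$ and $S=T\gp{\tau}$.
The element $g$ lies in $N$ because $|Y/N|=k$, it commutes with
$\s^i=y^n$, and $g^n=1$ because $(g\tau)^n=1$. This is (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV}
M. Bachrat\'y, M. Conder and G. Verret, Skew product groups for monolithic
groups, \emph{Algebr. Comb.} \textbf{5} (2022), 785--802.

\bibitem{CDL}
J. Chen, S. Du and C. H. Li, Skew-morphisms of nonabelian
characteristically simple groups, \emph{J. Combin. Theory Ser. A}
\textbf{185} (2022), 105539. Our references and comparisons are to the
preprint arXiv:1912.12013.

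\bibitem{CJT}
M. Conder, R. Jajcay and T. Tucker, Cyclic complements and skew morphisms
of groups, \emph{J. Algebra} \textbf{453} (2016), 68--100.

\bibitem{DGL}
W. Di, Z. Guo and C. H. Li, Hall skew-morphisms and Hall Cayley maps of
finite groups, arXiv:2510.10916.

\bibitem{DLYZ}
S. Du, W. Luo, H. Yu and J. Zhang, Skew-morphisms of elementary abelian
$p$-groups, arXiv:2205.07734.

\bibitem{Isa}
I. M. Isaacs, \emph{Finite Group Theory}, Graduate Studies in Mathematics
92, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{JS}
R. Jajcay and J. \v{S}ir\'a\v{n}, Skew-morphisms of regular Cayley maps,
\emph{Discrete Math.} \textbf{244} (2002), 167--179.

\bibitem{Jon}
G. A. Jones, Cyclic regular subgroups of primitive permutation groups,
\emph{J. Group Theory} \textbf{5} (2002), 403--407.

\bibitem{KN}
I. Kov\'acs and R. Nedela, Skew-morphisms of cyclic $p$-groups,
arXiv:1511.07252.

\bibitem{MP}
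M. Muzychuk and I. Ponomarenko, Finding a cycle base of a permutation
group in polynomial time, arXiv:1702.05292.

\end{thebibliography}

\end{document}
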